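# The Conformal Anomaly Action to All Orders (nT) in Even Dimensions and Its Minimal Pole Structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the anomaly part of the correlator of $n$ stress-energy tensors (nT), for every $n$ and every even dimension $d\ge4$. The hierarchy of trace and conservation Ward identities, previously solved in this form up to the 4T in $d=4$, is summed into one functional with a convergent weak-field expansion. The traceless component of the 4T reduces to a single term, which has double poles. We then construct a second anomaly action from harmonic forms of middle degree, which are Maxwell fields in $d=4$. Its vertices have only simple poles and remain bounded at exceptional Euclidean momenta, to all orders. Neither the Riegert nor the Fradkin–Vilkovisky action has both properties. In $d=4$ we prove that its set of poles is the smallest possible. We also give the Weyl-invariant terms that relate the four actions at fourth order.

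## 1 Introduction

The correlators of the stress-energy tensor of a conformal field theory are the vertices of its effective action in an external metric. Trace and conservation Ward identities (WIs) relate each vertex to the preceding one. In even dimensions the trace identities contain the conformal anomaly as a source, and a solution of this inhomogeneous hierarchy is called an anomaly action. Two solutions differ by a Weyl-invariant functional, so one must ask which features of an anomaly action are forced by the anomaly and which depend on the choice.

### 1.1 Massless poles in the 3T and 4T

In momentum space there is a natural choice. A correlator can be reconstructed from its transverse-traceless (TT) components by means of the WIs [1], and the terms generated by the anomaly in this process form its *anomaly part*. For the 3T these terms carry massless poles on the external legs, and they agree with the Riegert action [2].

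Corianò, Maglio and Theofilopoulos extended the reconstruction to the 4T in $d=4$ [3]. They found a sum of bilinear mixings, together with a traceless component that has no counterpart in the 3T. They left open the higher orders, the other dimensions and the comparison with the known nonlocal actions. The fully traced correlators were already known to follow, for all $n$, from the Wess–Zumino action [4].

### 1.2 Nonlocal actions

The standard anomaly actions are those of Riegert and Fradkin–Tseytlin [5] and of Fradkin–Vilkovisky (FV) [6]. Barvinsky and Wachowski [7] showed that both belong to a family labelled by a conformal gauge, and we use this framework. Riegert-type actions in higher dimensions are constructed in [8], and [9] is a recent treatment of the local Wess–Zumino form.

For the TTJJ, Corianò, Maglio and Tommasi [10] found that neither action reproduces the reconstructed anomaly part, and they gave a corrected expression to second order in the metric. The need for additional Weyl-invariant terms is stressed again in [11]. To our knowledge, no functional generating the anomaly part to all orders has been identified.

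The two standard actions also have unwanted singularities. The Riegert action has double poles. The FV action does not [7], but we will see that the 4T vertices of both grow like $1/q^2$ when the sum $q$ of two Euclidean momenta goes to zero. A one-loop graph in $d=4$ is at worst logarithmic in this limit, since only two propagators become soft together. In a free theory, therefore, this growth must cancel against the rest of the effective action.

### 1.3 Content of our work

Section 2 sets up the WIs and a general tree expansion. In Section 3 we obtain the functional $\mathcal S_A$ that generates the anomaly part for all $n$ and all even $d\geq 4$. In Section 4 we construct an action $\mathcal S_M$ with simple poles and bounded Euclidean vertices. Section 5 shows that in $d=4$ none of its poles can be removed. Section 6 gives explicit results for the 4T, including the comparison with the Riegert and FV actions. One computation is deferred to the Appendix.

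## 2 The anomaly action

We work in Euclidean space of dimension $d=2k\ge4$, with $g=\delta+h$ and with positive curvature on the sphere. The anomaly $\mathcal A[g]$ is $\sqrt g$ times a scalar polynomial in the curvature and its covariant derivatives, with $d$ derivatives of the metric in total. We assume only the Wess–Zumino consistency condition: the variation of $\int\omega_1\mathcal A$ under $\delta g=2\omega_2g$ is symmetric in $\omega_1,\omega_2$. In $d=4$ we take, as in [3],

$$\mathcal A=\sqrt g\,(b\,C^2+b'E),\qquad (b,b')\ne(0,0).\tag{2.1}$$

An anomaly action is invariant under diffeomorphisms and satisfies $\delta_\omega\mathcal S=\int\omega\mathcal A$.

For a functional $X$, we write $X^{(n)}[h]$ for its term of degree $n$ in $h$, and $X_n(h_1,\dots,h_n)$ for the symmetric multilinear form with $X_n(h,\dots,h)=n!\,X^{(n)}[h]$. For the action this form is called $V_n$. We evaluate it on plane waves $h_ie^{ip_i\cdot x}$ and drop the momentum delta function. Then $2^nV_n$ is the nT contracted with the polarizations.

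For a nonempty proper subset $I$ of the legs let $p_I=\sum_{i\in I}p_i$. The set $I$ and its complement define the same *channel*, so there are $2^{n-1}-1$ channels. Real momenta are *nonexceptional* if every $p_I$ is nonzero.

### 2.1 Ward identities and decomposition of the nT

With $V_1=0$, the conservation and trace WIs are

$$V_n(\mathcal L_\xi\delta,h_2,\dots,h_n)=-\sum_{j=2}^nV_{n-1}(h_2,\dots,\mathcal L_\xi h_j,\dots,h_n),\tag{2.2}$$

$$V_n(2\omega\delta,h_2,\dots,h_n)=-\sum_{j=2}^nV_{n-1}(h_2,\dots,2\omega h_j,\dots,h_n)+\omega\,\mathcal A_{n-1}(h_2,\dots,h_n).\tag{2.3}$$

Here $\mathcal L_\xi$ is the Lie derivative, and $\xi$ and $\omega$ are plane waves of momentum $p_1$. A *solution* is a family of symmetric vertices obeying these equations at nonexceptional momenta.

Let $\pi^{\mu\nu}=\delta^{\mu\nu}-p^\mu p^\nu/p^2$, let $\Pi$ be the TT projector, and let a superscript $0$ denote the traceless part. Every polarization decomposes as [12]

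$$h=H+\mathcal L_\xi\delta+2\sigma^{(1)}\delta,\qquad H=\Pi h,\tag{2.4}$$

$$\sigma^{(1)}=\frac{\pi^{\mu\nu}h_{\mu\nu}}{2(d-1)},\qquad \xi_\mu=-\frac{i}{p^2}\Big(\delta_{\mu\nu}-\kappa\frac{p_\mu p_\nu}{p^2}\Big)p_\rho h^0_{\rho\nu},\qquad \kappa=\frac{d-2}{2(d-1)}.\tag{2.5}$$

If two solutions agree at order $n-1$, the WIs show that their difference at order $n$ vanishes when any leg is longitudinal or pure trace. Hence

$$(V_n-V_n')(h_1,\dots,h_n)=(V_n-V_n')(\Pi h_1,\dots,\Pi h_n).\tag{2.6}$$

By induction, at most one solution vanishes on TT legs. Applying the WIs recursively with the TT components set to zero is the procedure that defines the anomaly part in [3]. We therefore call this solution the anomaly part for all $n$. Its existence requires proof, because several non-TT legs can be eliminated in different orders.

### 2.2 The Wess–Zumino functional

Define

$$\Gamma[g;\sigma]=\int_0^1dt\int d^dx\;\sigma\,\mathcal A[e^{-2t\sigma}g].\tag{2.7}$$

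In $d=4$ this is the familiar expression [13]

$$\Gamma=\int d^4x\sqrt g\,\Big\{\sigma(bC^2+b'E)+b'\big[4G^{\mu\nu}\partial_\mu\sigma\partial_\nu\sigma-4(\partial\sigma)^2\Box\sigma+2(\partial\sigma)^4\big]\Big\},\tag{2.8}$$

where $G^{\mu\nu}$ is the Einstein tensor. We call a functional $\sigma[g]$ a *dilaton* if $\sigma[\delta]=0$ and

$$\sigma[e^{2\omega}g]=\sigma[g]+\omega,\qquad \sigma[\varphi^*g]=\sigma[g]\circ\varphi\tag{2.9}$$

for small $\omega$ and for compactly supported diffeomorphisms $\varphi$ near the identity.

Every dilaton gives an anomaly action $\mathcal S[g]=\Gamma[g;\sigma[g]]$. Diffeomorphism invariance is immediate. The consistency condition says that $\omega\mapsto\int\omega\mathcal A$ is a closed one-form on each conformal class, and $\mathcal S[g]$ is its integral from $\hat g=e^{-2\sigma[g]}g$ to $g$. By (2.9) the initial point $\hat g$ is unchanged by a Weyl variation, so $\delta_\omega\mathcal S=\int\omega\mathcal A$.

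Linearizing (2.9) fixes the first-order dilaton on longitudinal and trace modes, and rotation invariance makes it vanish on TT modes. Every rotation-invariant dilaton thus starts with $\sigma^{(1)}=-\Box^{-1}R^{(1)}/(2d-2)$, which is the bilinear mixing of [3].

### 2.3 The tree expansion

Both of our dilatons will have the form

$$\sigma=\Phi(h,u),\qquad u=U\,\mathcal N(h,u).\tag{2.10}$$

The functions $\Phi$ and $\mathcal N$ act pointwise, are analytic near the origin and vanish there, and $\mathcal N$ has no term linear in $u$ alone. The operator $U$ is a Fourier multiplier. Its entries are homogeneous polynomials of degree $2r$ divided by $(p^2)^r$, with $1\le r\le k$. We now derive three properties of the resulting action.

**(a) The expansion converges.** Let $\mathbb W$ be the Sobolev space $W^{s,2}(\mathbb R^d)$ with $s>3d/2$. It is a Banach algebra, and $U$ is bounded on it because $U(p)$ is bounded for real $p$. The derivative of $u-U\mathcal N(h,u)$ with respect to $u$ at the origin is the identity. The analytic implicit function theorem then gives a unique small solution $u[h]$, analytic on a ball in $\mathbb W$.

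The density $\mathcal A$ vanishes in flat space and is an analytic map into the algebra $W^{s-d,2}\subset L^2$. The integrand of (2.7) is therefore a product of two $L^2$ functions, each analytic in $h$. Hence $\sum_nV_n(h,\dots,h)/n!$ converges to $\mathcal S$ on a ball in $\mathbb W$.

**(b) The vertices are rational and homogeneous of degree $d$, with poles only at $p_I^2=0$, of order at most $r$ in each channel.** Let $u_I$ be the part of $u$ that is linear in each $h_i$ with $i\in I$. By (2.10), it equals $U(p_I)$ acting on a polynomial in the $h_i$ and in the $u_J$ with $J\subsetneq I$, where the factors in each monomial partition $I$. Iterating, $u_I$ and $\sigma_I$ become finite sums over trees. A tree contains one factor $U(p_J)$ for each member of a family of distinct subsets $J$, any two of which are nested or disjoint.

Each monomial of $\Gamma$ has $d$ derivatives and at least two factors $h$ or $\sigma$. It divides the $n$ legs into at least two blocks, so a given subset occurs at most once in each term of $V_n$. A channel can occur twice only if both $J$ and its complement occur. The blocks are then exactly these two sets, and both belong to factors $\sigma$.

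The only monomial of this kind is proportional to $\int\sigma\,\mathcal A_1(\sigma\delta)$. By rotation invariance it is a multiple of $\int\sigma\Box^k\sigma$. It supplies a factor $(p_J^2)^k$ and leaves a pole of order at most $2r-k\le r$.

**(c) The vertices are infrared bounded.** Each term just described is a polynomial of degree $d$ in the momenta times factors $U(p_J)$. For all nonexceptional real momenta, therefore,

$$|V_n(h_1,\dots,h_n)|\le c_n\Big(\sum_i|p_i|\Big)^d\prod_i|h_i|,\tag{2.11}$$

with $c_n$ independent of the momenta. The bound is uniform as any of the $p_I$ tend to zero.

Finally, the kernels are continuous at nonexceptional momenta. The Taylor coefficients of the two variational equations for $\mathcal S$ thus give (2.2) and (2.3) pointwise.

## 3 The anomaly part of the nT

By Section 2.1, it suffices to find a dilaton that vanishes whenever $h$ is TT. We look for coordinates $y^a(x)$ in which

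$$g=e^{2\sigma}(\delta_{ab}+H_{ab})\,dy^ady^b,\qquad H_{aa}=0,\qquad \frac{\partial H_{ab}}{\partial y^a}=0.\tag{3.1}$$

This is a nonlinear version of (2.4). Other conformally invariant coordinate conditions are studied in [14].

Write the Jacobian as $J^a{}_\mu=\partial_\mu y^a=\delta_{a\mu}+u_{a\mu}$ and set $\tilde g=J^{-T}gJ^{-1}$. The first two conditions in (3.1) give

$$\sigma_A=\frac12\log\frac{\operatorname{tr}\tilde g}{d},\qquad H=e^{-2\sigma_A}\tilde g-1.\tag{3.2}$$

The Piola identity $\partial_\mu\big(\det J\,(J^{-1})^\mu{}_a\big)=0$ turns the third condition into $\partial_\mu K_{\mu b}=0$, where

$$K_{\mu b}=\det J\,(J^{-1})^\mu{}_aH_{ab}=(h-u-u^T)^0_{\mu b}+\mathcal K_{\mu b}(h,u).\tag{3.3}$$

The second equality defines $\mathcal K$, a pointwise analytic function that starts at second order.

For $u_{a\mu}=\partial_\mu\xi_a$, the divergence of $(u+u^T)^0$ is $\Box\xi_b+(1-2/d)\,\partial_b\,\partial\cdot\xi$. We invert this operator. For curl-free $u\in\mathbb W$, the equation $\partial_\mu K_{\mu b}=0$ is then equivalent to

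$$u_{a\mu}=\frac{p_\mu p_\nu}{p^2}\Big(\delta_{ab}-\kappa\frac{p_ap_b}{p^2}\Big)\big[h^0+\mathcal K(h,u)\big]_{\nu b}.\tag{3.4}$$

This has the form (2.10) with $r=2$. Its small solution is curl-free and small in the supremum norm, so it integrates to a global diffeomorphism $y$, unique up to a translation.

We now check (2.9). A Weyl transformation leaves $H$ and $K$ unchanged. The same $y$ therefore solves the problem, and $\sigma_A$ shifts by $\omega$. If $y$ solves (3.1) for $g$, then $y\circ\varphi$ solves it for $\varphi^*g$, and uniqueness gives $\sigma_A[\varphi^*g]=\sigma_A[g]\circ\varphi$. So $\sigma_A$ is a dilaton.

If $h$ is TT, then $y=x$ is the solution and $\sigma_A=0$. The corresponding action vanishes on TT fields. We conclude that **for every $n$ and every even $d\ge4$, the anomaly part of the nT exists and is generated by**

$$\boxed{\;\mathcal S_A[g]=\Gamma\Big[g;\ \tfrac12\log\big(\tfrac1d\operatorname{tr}J^{-T}gJ^{-1}\big)\Big],\qquad J=1+u,\;}\tag{3.5}$$

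with $u$ given by (3.4). Its expansion converges, its vertices obey (2.11), and its poles are at most double at every order.

The separation into pole and traceless components in [3] also extends to all $n$. The pole component there is obtained by applying $1-\prod_i(1-\tau_i)$, where $\tau^{\mu\nu}_{\alpha\beta}=\pi^{\mu\nu}\delta_{\alpha\beta}/(d-1)$. On a polarization, $\tau$ acts as $h\mapsto2\sigma^{(1)}\delta$. The traceless component of every nT is therefore generated by

$$\mathcal S_{0T}[h]=\mathcal S_A\big[\delta+h-2\sigma^{(1)}\delta\big],\tag{3.6}$$

and the pole component by $\mathcal S_A-\mathcal S_{0T}$.

## 4 An anomaly action with simple poles

The double pole of (3.4) comes from solving for a change of coordinates. To avoid it, we need a Weyl-invariant equation whose linear solution operator is bounded and has a simple pole. The equation for harmonic forms of degree $k=d/2$ has these properties. The same equation and the series below are used in the theory of quasiconformal maps [15]. Our choice of conformal factor is analogous to the canonical metric that harmonic one-forms define on a Riemann surface.

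Let $e_a$, $a=1,\dots,N=\binom dk$, be an orthonormal basis of constant $k$-forms. Define a positive symmetric $N\times N$ matrix $M$ by

$$\sqrt g\,|F|^2_g=\langle F,MF\rangle,\qquad M=\sqrt g\,\Lambda^k(g^{-1})=1+m(h),\tag{4.1}$$

where the bracket is the flat inner product. Since $d=2k$, the matrix $M$ is Weyl invariant. For each $a$ we solve

$$dF_a=0,\qquad d*_gF_a=0,\qquad f_a=F_a-e_a\in L^2.\tag{4.2}$$

In $d=4$ these are the source-free Maxwell equations, with a constant field at infinity.

The orthogonal projector on closed $L^2$ forms is the multiplier

$$P(p)=\frac{p\wedge\iota_p}{p^2}.\tag{4.3}$$

The two differential equations in (4.2) read $Pf_a=f_a$ and $P(MF_a-e_a)=0$. Arranging the $F_a$ as the columns of a matrix $F=1+f$, they are together equivalent to

$$f=-P\,m\,(1+f),\qquad\text{so that}\qquad F=\sum_{j\ge0}(-Pm)^j\,1.\tag{4.4}$$

The solution is unique in $L^2$. Indeed, the difference $v$ of two solutions satisfies $Pv=v$ and $PMv=0$. It follows that $\int\langle v,Mv\rangle=0$, and so $v=0$.

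We fix the conformal gauge by requiring the average squared norm of these forms to equal one in the metric $\hat g$:

$$\boxed{\;\mathcal S_M[g]=\Gamma[g;\sigma_M],\qquad \sigma_M=-\frac1d\log\Big(\frac1N\sum_a|F_a|_g^2\Big)=-\frac1d\log\frac{\operatorname{tr}F^TMF}{N\sqrt g}.\;}\tag{4.5}$$

Under a Weyl transformation the $F_a$ are unchanged and $|F_a|_g^2$ is multiplied by $e^{-d\omega}$. Hence $\sigma_M$ shifts by $\omega$.

For a compactly supported diffeomorphism, $\varphi^*F_a$ is closed and coclosed in the metric $\varphi^*g$, and it differs from $e_a$ by an $L^2$ form. By uniqueness it is the solution for $\varphi^*g$, so $\sigma_M$ is a scalar. The sum over an orthonormal basis makes it rotation invariant.

Thus $\sigma_M$ is a dilaton, and (4.4)–(4.5) have the form (2.10) with $r=1$. By Section 2.3, **in every even $d\ge4$ and for every consistent anomaly, $\mathcal S_M$ is an anomaly action with a convergent expansion whose vertices have only simple poles and obey the bound (2.11) for all $n$.**

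## 5 Minimality of the poles in $d=4$

Consider any rotation-invariant solution of (2.2)–(2.3) with the anomaly (2.1). Suppose that its vertices are rational and homogeneous of degree four, and that their denominators are products of the $p_I^2$. We prove that **$V_n$ has a pole in every channel, for every $n\ge3$.**

Since $\mathcal A_1=0$, the vertex $V_2$ is transverse and traceless, and so it is a multiple of $p^4\Pi$. The functional $\int\sqrt g\,C^2$ has polynomial vertices and solves the homogeneous WIs. Subtracting a multiple of it changes no poles, and we may assume $V_2=0$.

### 5.1 The three-point function

Suppose that $V_3$ is a polynomial. Take $h_i=\epsilon_i\otimes\epsilon_i$ and eliminate $p_1$. We obtain a polynomial $\Psi(\epsilon_1,\epsilon_2,\epsilon_3,p_2,p_3)$, quadratic in each $\epsilon_i$ and quartic in the momenta. With $\mathcal E_{vw}=v\cdot\partial/\partial w$, the conservation WIs become

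$$\mathcal E_{p_2\epsilon_2}\Psi=0,\qquad \mathcal E_{p_3\epsilon_3}\Psi=0,\qquad(\mathcal E_{p_2\epsilon_1}+\mathcal E_{p_3\epsilon_1})\Psi=0.\tag{5.1}$$

The operators $\mathcal E_{vw}$ generate the algebra $\mathfrak{gl}_5$ that mixes the five vectors, and polynomials of a fixed total degree form a finite-dimensional representation. A nonzero polynomial of degrees $(\alpha,\beta)$ in $(v,w)$ that is annihilated by $\mathcal E_{vw}$ is an $\mathfrak{sl}_2$ highest-weight vector of weight $\alpha-\beta$. Hence $\alpha\ge\beta$, and if $\alpha=\beta$ it is also annihilated by $\mathcal E_{wv}$.

The first two equations in (5.1) hold separately for each component of $\Psi$ with definite degrees in $p_2$ and $p_3$. Both degrees must then be at least two, so both equal two. The two terms of the third equation now have different degrees and vanish separately.

It follows that $\Psi$ is annihilated by $\mathcal E_{vw}$ and $\mathcal E_{wv}$ for each neighbouring pair in the sequence $\epsilon_2,p_2,\epsilon_1,p_3,\epsilon_3$. These operators generate $\mathfrak{sl}_5$, so $\Psi$ is $SL_5$ invariant. Five vectors in four dimensions are linearly dependent, and an $SL_5$ transformation sends one of them to zero. Since $\Psi$ is quadratic in each vector, $\Psi=0$.

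Rank-one polarizations span the symmetric tensors, so $V_3=0$. This contradicts the trace identity $V_3(2\delta,h_2,h_3)=\mathcal A_2(h_2,h_3)$, whose right-hand side is nonzero by (6.1) below. By Bose symmetry, $V_3$ therefore has a pole of some order $\ell\ge1$ at $p_1^2=0$. We denote by $\rho(p_1,p_2,p_3)\not\equiv0$ the restriction of $(p_1^2)^\ell V_3$ to that quadric.

### 5.2 The $n$-point function

Every channel has a representative $I$ with $|I|\le n-2$. Label the legs so that $1\in I$ and $2,3\notin I$, and give legs $4,\dots,n$ the polarization $\delta$. Repeated use of (2.3) gives

$$V_n(h_1,h_2,h_3,\delta,\dots,\delta)=(-1)^{n-3}\!\!\sum_{A_1\sqcup A_2\sqcup A_3=\{4,\dots,n\}}\!\!|A_1|!\,|A_2|!\,|A_3|!\;V_3\Big|_{p_i\to p_i+p_{A_i}}+\text{polynomial}.\tag{5.2}$$

The factorials arise because each step merges a trace leg with one of the remaining legs. The successive members of $A_i$ have $|A_i|,|A_i|-1,\dots,1$ possible partners within their group.

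Different channels define different irreducible quadrics. Only the terms with $A_1=I\setminus\{1\}$ can thus be singular along $p_I^2=0$. Up to a nonzero constant, the coefficient of $(p_I^2)^{-\ell}$ in (5.2) is

$$\sum_{A_2\sqcup A_3=\{4,\dots,n\}\setminus I}|A_2|!\,|A_3|!\;\rho\big(p_I,\;p_2+p_{A_2},\;p_3+p_{A_3}\big).\tag{5.3}$$

Set the momenta of the trace legs outside $I$ to zero, keeping the others generic on the quadric. Every term is regular there, and the sum becomes a positive multiple of $\rho(p_I,p_2,p_3)$. So (5.3) does not vanish identically, which proves the claim.

The action $\mathcal S_M$ satisfies the hypotheses of this section. The least common denominator of its nT vertex is therefore exactly the product of $p_I^2$ over the $2^{n-1}-1$ channels, and this product divides the denominator of every other solution in the class.

## 6 The four-point function in $d=4$

We will need $\mathcal A_2$ on traceless polarizations orthogonal to both momenta $p,p'$. For these, the second variations of $R_{\mu\nu\rho\sigma}^2$ and $R_{\mu\nu}^2$ are $2(p\cdot p')^2H\cdot H'$ and $\frac12p^2p'^2H\cdot H'$, and that of $R^2$ vanishes. A dot between tensors denotes full contraction. Therefore

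$$E_2=-2\big[p^2p'^2-(p\cdot p')^2\big]H\cdot H',\qquad \mathcal A_2=b\,p^2p'^2\,H\cdot H'+(b+b')E_2.\tag{6.1}$$

### 6.1 The traceless component

For $\mathcal S_A$ we have $V_2=0$. The vertex $V_3$ then vanishes if any leg is longitudinal, and for TT legs $H,H'$,

$$V_3(h,H,H')=\sigma^{(1)}[h]\,\mathcal A_2(H,H').\tag{6.2}$$

The argument of (3.6) is $\delta+H+\lambda$, with $\lambda=\mathcal L_\xi\delta$. Equation (2.2) gives

$$V_4(\lambda,H,H,H)=-3V_3(\mathcal L_\xi H,H,H),\qquad V_4(\lambda,\lambda,H,H)=-V_3(\mathcal L_\xi\lambda,H,H).$$

The terms with no $\lambda$, or with three or four, vanish. The entire traceless component of the 4T is thus

$$\mathcal S_{0T}^{(4)}=-\int d^4x\;\sigma^{(1)}\Big[\mathcal L_\xi H+\tfrac12\mathcal L_\xi\mathcal L_\xi\delta\Big]\,\mathcal A^{(2)}[H],\tag{6.3}$$

with $H$ and $\xi$ given by (2.4)–(2.5).

To find its singularities, take leg 1 general and the other three TT. The most singular term of $\xi$ is $\frac i3\,p_1\,(p_1h_1p_1)/(p_1^2)^2$. Put $q_j=p_1+p_j$ and $Y_j=p_1H_jp_1$. For $\xi=-ip_1$, the tensor $\mathcal L_\xi H_j$ has trace $2Y_j$, and its double contraction with $q_j$ is $(3p_1\cdot p_j+2p_1^2)Y_j$. Using (6.2) we obtain

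$$(p_1^2)^2\,V_4\Big|_{p_1^2=0}=\frac{p_1h_1p_1}{36}\sum_{j=2}^4Y_j\Big(1+\frac{3p_j^2}{q_j^2}\Big)\mathcal A_2(H_l,H_m),\tag{6.4}$$

where $\{j,l,m\}=\{2,3,4\}$. The three terms have poles in different channels, with residues that are nonzero by (6.1). They cannot cancel.

In [3] the traceless component is described as free of poles. It has no pole multiplying a trace, but (6.4) shows that it has a double pole on each external leg. The order two found in Section 3 is therefore attained.

### 6.2 The Weyl-invariant terms

On a TT field, a rotation-invariant dilaton is $O(H^2)$, and (2.8) gives $\mathcal S=\int\sigma^{(2)}\mathcal A^{(2)}+O(H^5)$. By (2.6), all the corresponding actions agree with $\mathcal S_A$ at cubic order, and

$$\mathcal S^{(4)}=\mathcal S_A^{(4)}+\int d^4x\;\sigma^{(2)}[H]\,\mathcal A^{(2)}[H],\qquad H=\Pi h.\tag{6.5}$$

For $\mathcal S_M$, the Appendix gives

$$\sigma_{M,2}(H_1,H_2)=-\frac{H_1\cdot H_2}{8}+\frac{qH_1H_2q}{6q^2}-\frac{C_1\cdot C_2}{12\,p_1^2p_2^2}-\frac{q^\mu q^\nu}{6q^2}\Big[\frac{H_1^{\alpha\beta}C_{2\,\mu\alpha\nu\beta}}{p_2^2}+(1\leftrightarrow2)\Big].\tag{6.6}$$

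Here $q=p_1+p_2$, and $C_i$ in this formula is the linearized Weyl tensor of leg $i$.

This provides an independent check, since the term added in (6.5) must cancel (6.4). The double pole of $H_1=\Pi h_1$ is $\frac23\,p_1\otimes p_1\,(p_1h_1p_1)/(p_1^2)^2$. It does not enter $C_1$ or $\mathcal A_2$, which vanish on longitudinal modes. Replacing the explicit $H_1$ in (6.6) by $p_1\otimes p_1$ gives, at $p_1^2=0$,

$$Y_2\Big[-\frac18+\frac{q^2-p_2^2}{12q^2}-\frac{p_2^2}{24q^2}\Big]=-\frac{Y_2}{24}\Big(1+\frac{3p_2^2}{q^2}\Big).$$

Multiplication by $\frac23$ produces the coefficient $-\frac1{36}$, as required.

The FV dilaton is $-\log\Omega$, where $(\Box-R/6)\Omega=0$ and $\Omega\to1$ at infinity. The Riegert action is

$$\mathcal S_R=\frac18\int\sqrt g\,(2bC^2+b'\mathcal Q)\,\Delta_4^{-1}\mathcal Q-\frac{b'}{18}\int\sqrt g\,R^2,\qquad \mathcal Q=E-\tfrac23\Box R,$$

with $\Delta_4$ the Paneitz operator. Both solve the WIs at nonexceptional momenta. Expanding them on TT fields, where $R^{(1)}=0$, and using (2.6), we find

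$$\mathcal S_{FV}^{(4)}-\mathcal S_A^{(4)}=-\frac16\int R^{(2)}\,\Box^{-1}\mathcal A^{(2)},\tag{6.7}$$

$$\mathcal S_R^{(4)}-\mathcal S_{FV}^{(4)}=\frac18\int E^{(2)}\,\Box^{-2}\,(2bC^2+b'E)^{(2)}.\tag{6.8}$$

All curvatures on the right are evaluated on $H=\Pi h$. Equation (6.8) agrees with the expansion of Eq. (2.31) of [7], and (6.7) connects both actions to the reconstruction of [3].

A Weyl-invariant density $\beta\sqrt g\,\mathcal F^2$ for an external gauge field enters (2.7) in the same way as $b\sqrt g\,C^2$. The substitution $bC^2\to bC^2+\beta\mathcal F^2$ in (6.7)–(6.8) therefore gives the corresponding terms for the TTJJ.

### 6.3 The infrared limit

Take the momenta $(p,\;q-p,\;p',\;-p'-q)$ in a plane, with $p'\ne\pm p$, and take traceless polarizations in the orthogonal plane. On these legs $\mathcal S_A$ vanishes. For TT fields $\int\sqrt g\,R=-\frac14\int(\partial H)^2+O(H^3)$, so $R_2(H_1,H_2)\to-\frac12p^2H_1\cdot H_2$ as $q\to0$. Equations (6.1), (6.7) and (6.8) then give

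$$V_4=-\frac{b\,p^2p'^2}{q^2}\Big[\frac{p^2+p'^2}{12}+\frac\eta2\big(p'^2\sin^2\theta+p^2\sin^2\theta'\big)\Big](H_1\cdot H_2)(H_3\cdot H_4)+O(|q|^{-1}).\tag{6.9}$$

Here $\theta$ and $\theta'$ are the angles of $q$ with $p$ and $p'$, and $\eta=0$ for FV, $\eta=1$ for Riegert. The bracket is positive, so both vertices are unbounded whenever $b\ne0$. The singularity is integrable against wave packets, which is consistent with the existence of these actions for decaying perturbations [7].

### 6.4 Summary

For $d=4$ and $b\ne0$ the four actions compare as follows.

| Action | Poles of the 4T | Bounded at Euclidean momenta | Generates the anomaly part |
|---|---|---|---|
| Riegert | double | no | through $n=3$ |
| FV | simple | no | through $n=3$ |
| $\mathcal S_A$, Eq. (3.5) | double | yes, all $n$ | all $n$ |
| $\mathcal S_M$, Eq. (4.5) | simple (all $n$) | yes, all $n$ | through $n=3$ |

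## 7 Conclusions and Perspectives

The anomaly part of the 4T is the fourth Taylor coefficient of the functional (3.5), which solves the reconstruction problem at every order and in every even dimension $d\ge4$. The double poles that appear at fourth order depend on the choice of solution, as do the infrared singularities of the Riegert and FV actions. The action (4.5) is free of both. In $d=4$, what cannot be avoided among rational solutions with massless poles is one simple pole in every channel, and (4.5) has exactly these.

We have imposed only the trace and conservation identities. The dilatation and special conformal identities constrain the complete correlator, and we do not claim that either action satisfies them separately. Convergence and boundedness are Euclidean statements, although the rational vertices continue directly to Minkowski space.

Two questions remain open. One is to determine the minimal set of poles for $d\ge6$, where we have proved only the upper bound. The other is to classify all the actions that are both infrared bounded and free of double poles.

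## Appendix: The second-order dilaton of $\mathcal S_M$

We first take $g=e^H$ with $H$ transverse and traceless, so that $\sqrt g=1$. For a symmetric matrix $A$, let $D(A)$ act on two-forms by $D(A)(v\wedge w)=Av\wedge w+v\wedge Aw$. With $D=D(H)$ we have $M=e^{-D}$, and (4.4) gives

$$F=1+PD+P\big(DPD-\tfrac12D^2\big)+O(H^3).$$

Write $P=\frac12(1+Q)$, where $Q(p)=2D(p\otimes p/p^2-\delta/4)$. For traceless $A$, the operator $D(A)$ anticommutes with the Hodge star. The trace of a product of an odd number of $D$'s and $Q$'s therefore vanishes.

Since $H_ip_i=0$, the operators $Q_i=Q(p_i)$ and $D_i=D(H_i)$ commute. In a frame with $p_i$ along the axis $0$, the Weyl tensor has $C_{0a0b}=\frac14p_i^2(H_i)_{ab}$. It follows that

$$B_i\equiv Q_iD_i=\frac{4\,\mathcal C_i}{p_i^2},$$

where $\mathcal C_i$ is the Weyl tensor acting on two-forms, $(\mathcal CF)_{\mu\nu}=\frac12C_{\mu\nu\rho\sigma}F_{\rho\sigma}$.

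The linear term of $\operatorname{tr}F^TMF$ is $\operatorname{tr}B_i=0$. With $P_iD_i=\frac12(D_i+B_i)$, the bilinear term is

$$\begin{aligned}
&\operatorname{tr}D_1D_2-2\operatorname{tr}(D_1P_2D_2+D_2P_1D_1)+2\operatorname{tr}(D_1P_1P_2D_2)\\
&\qquad+2\operatorname{tr}\Big[P(q)\big(D_1P_2D_2+D_2P_1D_1-\tfrac12\{D_1,D_2\}\big)\Big]\\
&=-\tfrac12\operatorname{tr}D_1D_2+\tfrac12\operatorname{tr}B_1B_2+\tfrac12\operatorname{tr}\big[Q(q)(D_1B_2+D_2B_1)\big].
\end{aligned}$$

The remaining traces follow from

$$\operatorname{tr}D_1D_2=2H_1\cdot H_2,\qquad \operatorname{tr}\mathcal C_1\mathcal C_2=\tfrac14C_1\cdot C_2,\qquad \operatorname{tr}\big[D(A)D(A')\mathcal C\big]=C_{\mu\alpha\nu\beta}A^{\mu\nu}A'^{\alpha\beta}.$$

Multiplying by $-1/(dN)=-1/24$, the bilinear term of $\sigma_M[e^H]$ is

$$\frac{H_1\cdot H_2}{24}-\frac{C_1\cdot C_2}{12\,p_1^2p_2^2}-\frac{q^\mu q^\nu}{6q^2}\Big[\frac{H_1^{\alpha\beta}C_{2\,\mu\alpha\nu\beta}}{p_2^2}+(1\leftrightarrow2)\Big].$$

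Finally, $\delta+H=\exp(H-\frac12H^2+\dots)$. Returning to the linear parametrization adds

$$\sigma^{(1)}\big[-\tfrac12\{H_1,H_2\}\big]=-\frac16\Big(H_1\cdot H_2-\frac{qH_1H_2q}{q^2}\Big),$$

and the sum is (6.6).
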